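# Ordering of the mass splittings of heavy pseudoscalars in the instantaneous Bethe-Salpeter equation with different kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare analytically the pseudoscalar spectra of the full Salpeter equation with scalar confinement and four instantaneous one-gluon-exchange kernels. Earlier numerical work found the smallest splitting for the time-component kernel, an intermediate one for the Landau kernel and the largest for the Feynman and Coulomb kernels, and stated that this order is independent of the parameters. We derive the leading difference between the spectra, of order $1/c^2$, in closed form for any quark mass ratio. We prove that the reported order holds for every $nS$–$1S$ splitting in the heavy-quark limit. We also prove that it fails for other parameters of the same model, and that each of the six pairwise orderings can be reversed. When the constant in the scalar potential is small compared with the quark masses, exactly one ordering survives at order $1/c^2$: Feynman exceeds Landau, for every $n$ and every concave confining potential. For linear confinement the four splittings obey a parameter-free sum rule.

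## I. INTRODUCTION

Radially excited pseudoscalars have been observed in several heavy systems, among them $D(2550)$ [1], $B_c(2S)$ [2] and $\eta_b(2S)$ [3]. Their distances from the ground states are basic inputs of potential models [4,5]. A relativistic framework for such models is the Bethe-Salpeter (BS) equation [6], usually in Salpeter's instantaneous form [7].

A kernel truncated at one gluon exchange depends on the gauge. In QED this dependence is cancelled by higher-order kernels [8], which quark models omit. Resag and Münz [9] and Linde and Snellman [10] compared the Coulomb and Feynman gauges numerically. Li, Wang, Feng and Wang [11] compared four kernels: time-component (T), Landau (L), Feynman (F), and one that they call Coulomb (C). For one parameter set they computed the splittings $\Delta_n=M(nS)-M(1S)$ with $n\le4$, and found

$$
\Delta_n^{\rm T}<\Delta_n^{\rm L}<\Delta_n^{\rm F},\ \Delta_n^{\rm C}. \tag{1}
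$$

They concluded that this order persists when the parameters are changed. We know of no proof or counterexample in the literature.

This paper settles the question. We find the leading kernel dependence of every level, prove Eq. (1) for all $n$ in the heavy-quark limit, and construct parameters of the same model for which it is false. We also determine which part of it is independent of the potential.

Section II fixes the form of the Salpeter equation. In Sec. III the four kernels are written as one family. In Sec. IV we reduce the wave function to two components and derive the mass difference between kernels. The orderings and the sum rule are obtained and discussed in Sec. V.

## II. SALPETER EQUATION IN THE REST FRAME

Let $\Psi(\vec p\,)$ be the Salpeter wave function of a meson of mass $M$ at rest, and put $\Phi=\Psi\gamma^0$. We define

$$
\omega_i=\sqrt{m_i^2+p^2},\qquad \Omega=\omega_1+\omega_2,\qquad
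\Pi_i^\pm=\frac12\Big(1\pm\frac{\vec\alpha\cdot\vec p+\beta m_i}{\omega_i}\Big).
$$

The full Salpeter equation is

$$
\begin{aligned}
(M-\Omega)\,\Pi_1^+\Phi\,\Pi_2^-&=\Pi_1^+(W\Phi)\,\Pi_2^-,\\
(M+\Omega)\,\Pi_1^-\Phi\,\Pi_2^+&=-\Pi_1^-(W\Phi)\,\Pi_2^+,\\
\Pi_1^+\Phi\,\Pi_2^+=\Pi_1^-\Phi\,\Pi_2^-&=0,
\end{aligned}\tag{2}
$$

where $W$ is the interaction. These are Eqs. (8)–(10) of Ref. [11], whose projectors are $\Lambda_1^\pm=\Pi_1^\pm\gamma^0$ and $\Lambda_2^\pm=\Pi_2^\mp\gamma^0$. The second line determines the negative-energy component, which we keep throughout.

## III. KERNELS IN DIFFERENT GAUGES

The scalar potential is $S(r)+V_0$, and Ref. [11] takes $S=\frac\lambda\alpha(1-e^{-\alpha r})$. With $\vec k$ the momentum transfer, all four kernels have the form

$$
W\Phi=-(S+V_0)\,\beta\Phi\beta-\int\!\frac{d^3k}{(2\pi)^3}\,\tilde v(k)\Big[\Phi(\vec p-\vec k)-T_{ij}\,\alpha_i\Phi(\vec p-\vec k)\alpha_j\Big], \tag{3}
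$$

$$
T_{ij}=a(\delta_{ij}-\hat k_i\hat k_j)+b\,\hat k_i\hat k_j,\qquad t\equiv T_{ii}=2a+b .
$$

Here $S$ acts by multiplication in coordinate space, and $\tilde v=16\pi\alpha_s(k)/3k^2$. Setting $k^0=0$ in the propagators (13)–(15) of Ref. [11] gives Table I. The covariant gauge with parameter $\eta$ has $(a,b)=(1,\eta)$.

**Table I.** The four kernels.

| | T | L | F | C |
|---|---|---|---|---|
| $(a,b)$ | $(0,0)$ | $(1,0)$ | $(1,1)$ | $(-1,-2)$ |
| $t$ | $0$ | $2$ | $3$ | $-4$ |

The usual instantaneous Coulomb-gauge kernel [9] is $(1,0)$, and so coincides with L. The kernel C is the propagator $(\delta_{\mu\nu}-k_\mu k_\nu/k^2)/k^2$ printed in Ref. [11], with $\delta_{\mu\nu}$ read as the Kronecker symbol. Our results for T, L and F do not depend on this reading.

The running coupling is $\alpha_s=\frac{12\pi}{33-2N_f}\big/\ln(e+k^2/\Lambda^2)$. The dispersion relation for the one-loop coupling [12] reads

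$$
\frac1{\ln(e+x)}=\int\frac{d\varrho(s)}{x+s},\qquad 
\frac{d\varrho}{ds}=\delta(s-e+1)+\frac{\Theta(s-e)}{\ln^2(s-e)+\pi^2}.
$$

In coordinate space it gives

$$
v(r)=\frac{\kappa_\Lambda(r)}r,\qquad \kappa_\Lambda(r)=\frac{16\pi}{33-2N_f}\int\frac{d\varrho(s)}{s}\big(1-e^{-\sqrt s\,\Lambda r}\big). \tag{4}
$$

Thus $v$ decreases and $rv$ increases. The tail of the measure $d\varrho/s$ behaves as $1/\ln s$. Hence $\kappa_\Lambda(r)$ is asymptotically proportional to $1/|\ln\Lambda r|$ as $\Lambda r\to0$.

To control the relativistic corrections we restore the speed of light, so that $\omega_i=(m_i^2c^4+p^2c^2)^{1/2}$. We let $c\to\infty$ under the following conditions.

1. The masses are fixed, and $V_0=\nu(m_1+m_2)c^2$ with $-1<\nu\le0$.
2. The scalar potentials $S_c$ converge uniformly to a bounded function $S$, which has a limit $S(\infty)$.
3. The potentials $v_c\geq0$ are nonincreasing, and $rv_c$ is nondecreasing. They converge pointwise to $v$, and $v(\infty)=0$.

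The case $\nu=0$ describes a constant that is small compared with the quark masses. Condition 3 implies $v_c\le{\rm const}\,(1+1/r)$, and uniform convergence away from $r=0$.

Two families inside the model of Ref. [11], with its running coupling, satisfy these conditions.

*Family I.* Fix $\kappa,\lambda,\alpha>0$. In natural units take quark masses $m_ic$, string tension $\lambda/c$, screening $\alpha$ and constant $\nu(m_1+m_2)c$. Choose $\Lambda$ so that $c\,\kappa_\Lambda(1)=\kappa$. After all energies are multiplied by $c$, the conditions hold with

$$
v=\frac\kappa r,\qquad S=\frac\lambda\alpha(1-e^{-\alpha r}). \tag{5}
$$

*Family II (heavy-quark limit).* Let both quark masses grow at a fixed ratio, with $\lambda,\alpha,\Lambda,V_0$ fixed. Let $\mu$ be the reduced mass. Choose the unit of length $\ell$ by $\mu\ell\kappa_\Lambda(\ell)=1$, and put $c=1/\kappa_\Lambda(\ell)$. Since $c\ell\to0$, the rescaled scalar potential, including $V_0$, tends to zero. The conditions hold with $\nu=0$, $S=0$ and $v=1/r$.

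## IV. RELATIVISTIC WAVE FUNCTION

### A. Two radial components

Write $\vec\alpha=\tau_1\vec\sigma$ and $\beta=\tau_3$, with two commuting sets of Pauli matrices. Put $\tan\theta_i=p/(m_ic)$ and $\theta_\pm=(\theta_1\pm\theta_2)/2$. The general $0^-$ solution of the last line of Eq. (2) has two radial functions [13]:

$$
\Phi=f_+\big(\cos\theta_+\,\tau_1-\sin\theta_+\,\tau_3\,\vec\sigma\cdot\hat p\big)+f_-\big(\cos\theta_-\,i\tau_2+\sin\theta_-\,\vec\sigma\cdot\hat p\big). \tag{6}
$$

The positive- and negative-energy amplitudes are $f_++f_-$ and $f_+-f_-$.

To evaluate $W\Phi$ we use $T_{ij}\sigma_i\sigma_k\sigma_j=2T_{kj}\sigma_j-t\sigma_k$. The Fourier transform of $\tilde v\,\hat k_i\hat k_j$ is $\partial_i\partial_j\mathcal V$, where $\nabla^2\mathcal V=v$. On a radial vector field it acts as multiplication by

$$
w=\mathcal V''=v-\frac2{r^3}\int_0^r v(s)s^2\,ds .
$$

Condition 3 gives $0\le w\le v$, and $w=0$ for $v=\kappa/r$. Define

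$$
U=S-v,\qquad z=bv-2(b-a)w .
$$

In coordinate space, $W-V_0$-terms aside, the interaction multiplies the four structures $\tau_1$, $i\tau_2$, $\tau_3\vec\sigma\cdot\hat p$ and $\vec\sigma\cdot\hat p$ by

$$
U+tv,\qquad U-tv,\qquad -S-v+z,\qquad -S-v-z,
$$

respectively. The constant $V_0$ enters in the same way as $S$. The two brackets in Eq. (6) are orthonormal in the trace inner product. Projecting Eq. (2) on them gives $A_\pm f_\pm=Mf_\mp$, with

$$
A_\pm=\Omega_\pm+\cos\theta_\pm(U\pm tv)\cos\theta_\pm+\sin\theta_\pm\,\hat p\cdot(-S-v\pm z)\,\hat p\,\sin\theta_\pm , \tag{7}
$$

where $\Omega_\pm=\Omega+V_0\cos2\theta_\pm$. The operators act on radial functions in $L^2(\mathbb R^3)$. This is the known random-phase-approximation structure of the Salpeter equation [14].

We now make the two free parts equal. Introduce

$$
M_*=(1+\nu)(m_1+m_2),\qquad \xi=-\frac{2\nu}{1+\nu}\ge0,\qquad
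\frac1{\mu_*}=\frac1\mu-\nu(m_1+m_2)\Big(\frac1{m_1^2}+\frac1{m_2^2}\Big).
$$

Since $\Omega_\pm\ge M_*c^2$, the function $N=(\Omega_-/\Omega_+)^{1/4}$ is bounded above and below. The substitution $f_\pm=N^{\pm1}(x\pm y)$ turns $A_\pm$ into $M_*c^2+K+W_\pm$, where

$$
K=\sqrt{\Omega_+\Omega_-}-M_*c^2,\qquad j_\pm=N^{\pm1}\cos\theta_\pm,\qquad l_\pm=N^{\pm1}\sin\theta_\pm,
$$

$$
W_\pm=j_\pm(U_c\pm tv_c)j_\pm+l_\pm\,\hat p\cdot(-S_c-v_c\pm z_c)\,\hat p\,l_\pm .
$$

With $P=(W_++W_-)/2$, $Q=(W_+-W_-)/2$ and $M=M_*c^2+E$, the Salpeter equation becomes exactly

$$
(K+P)x+Qy=Ex,\qquad Qx+(2M_*c^2+E+K+P)y=0 . \tag{8}
$$

Below, $\lesssim$ means inequality up to a constant independent of $c$ and $p$. The two identities

$$
\Omega_--\Omega_+=2V_0\sin\theta_1\sin\theta_2,\qquad \cos\theta_+-\cos\theta_-=-2\sin\tfrac{\theta_1}2\sin\tfrac{\theta_2}2
$$

give, locally uniformly in $p$,

$$
K\to K_\infty=\frac{p^2}{2\mu_*},\quad j_\pm\to1,\quad c\,l_\pm\to\frac p2\Big(\frac1{m_1}\pm\frac1{m_2}\Big),\quad c^2(j_+-j_-)\to-\frac{(1+\xi)p^2}{2m_1m_2}. \tag{9}
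$$

For all $p$ we have $|j_\pm|+|l_\pm|\lesssim1$ and

$$
\min(p^2,cp)\lesssim K\lesssim\min(p^2,cp),\qquad (1+p)\,c|l_\pm|+c^2|j_+-j_-|\lesssim1+K . \tag{10}
$$

### B. Convergence of the levels

Let $H=K_\infty+U$. Denote its $S$-wave levels below $S(\infty)$ by $E_1<E_2<\cdots$, and its real normalized eigenfunctions by $\psi_n$. We consider a fixed $n$ for which $E_n$ exists.

Hardy's inequality $\|\varphi/r\|\le2\|p\varphi\|$ gives $\|W_\pm\varphi\|\lesssim\|(1+p)\varphi\|$. By Eq. (10), $W_\pm$ is $K$-bounded with arbitrarily small relative bound, uniformly for large $c$. The operators $M_*c^2+K+W_\pm$ are therefore self-adjoint and at least $M_*c^2-{\rm const}$.

For an eigenvector,

$$
\langle f_+,A_+f_+\rangle\langle f_-,A_-f_-\rangle=M^2|\langle f_+,f_-\rangle|^2,
$$

and this relation is unchanged by the rescaling with $N$. So every eigenvalue $M$ is real, and the positive ones have $E\ge-{\rm const}$.

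For bounded complex $E$, let $G=(2M_*c^2+E+K+P)^{-1}$. A Neumann series about $(2M_*c^2+K)^{-1}$ gives

$$
\|G\|\lesssim c^{-2},\qquad \|(1+p)G\|\lesssim c^{-1},\qquad c^2G\to\frac1{2M_*}\ \text{ strongly}. \tag{11}
$$

Eliminating $y=-GQx$ from Eq. (8) leaves $\mathcal F_c(E)(1+K)x=0$, where

$$
\mathcal F_c(E)=(K+P-QGQ-E)(1+K)^{-1}.
$$

This operator converges in norm to $\mathcal F_\infty(E)=(H-E)(1+K_\infty)^{-1}$, locally uniformly in $E$, for the following reasons.

- The term containing $QGQ$ has norm $O(1/c)$, by Eq. (11).
- For $p\geq1$ we have $(1+p)/(1+K)\lesssim1/p+1/c$. This function, and its products with $j_\pm$ and $l_\pm$, therefore converge uniformly in $p$. This handles all factors to the right of the potentials, and removes the $l_\pm$ terms.
- The potentials converge in $L^2+L^\infty$, and $(1+K_\infty)^{-1}$ maps $L^2$ into $L^2\cap L^\infty$.
- The operators $v(1+K_\infty)^{-1}$ and $(S-S(\infty))(1+K_\infty)^{-1}$ are compact. On them the strong convergence $j_\pm\to1$ of the left factors becomes norm convergence. The constant $S(\infty)$ contributes only a function of $p$.

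We now use the operator Rouché theorem [15]. Let $\mathcal F_\infty$ be an analytic Fredholm family inside a contour, invertible on the contour. If $\mathcal F_c$ is analytic and $\|\mathcal F_\infty^{-1}(\mathcal F_c-\mathcal F_\infty)\|<1$ on the contour, then the two families have equally many zeros inside it, counted with multiplicity.

The levels of $H$ are simple. Hence the $n$th positive Salpeter eigenvalue $M_n$ is simple for large $c$, and $M_n-M_*c^2\to E_n$.

The operator $\mathcal F_\infty(E_n)$ has closed range and a one-dimensional kernel. With suitable normalization it follows that

$$
(1+K)x\to(1+K_\infty)\psi_n\quad\text{in }L^2 . \tag{12}
$$

By dominated convergence, any pointwise convergent function of $p$ that is $\lesssim1+K$ may be applied to $x$, and the limit taken in $L^2$. In particular $Qx\to tv\psi_n$, and Eq. (11) gives

$$
c^2y\to-\frac{t\,v\psi_n}{2M_*},\qquad \|(1+p)y\|=O(1/c). \tag{13}
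$$

### C. Difference between two kernels

Let $(x',y')$ belong to the $n$th level of the kernel T. Let $(x,y)$ belong to the $n$th level of the kernel $(a,b)$. To allow for a refit of $V_0$, we add a constant $\epsilon(c)\to0$ to $S_c$ in the second problem.

Write $\delta P$ and $\delta Q$ for the differences between the two sets of operators. Since $P$ and $Q$ are symmetric, Eq. (8) gives the exact identity

$$
(M_n-M_n^{\rm T})\big(\langle x',x\rangle-\langle y',y\rangle\big)=\langle x',\delta P\,x\rangle+\langle\delta Q\,x',y\rangle+\langle y',\delta Q\,x\rangle+\langle y',\delta P\,y\rangle . \tag{14}
$$

The bracket on the left tends to 1. The constant contributes $\epsilon(1+o(1))$ on the right. We multiply the remaining contributions by $c^2$ and take their limits.

The $j_\pm$ part of the first term is

$$
\frac{t\,c^2}2\Big[\langle(j_+-j_-)x',v_cj_+x\rangle+\langle v_cj_-x',(j_+-j_-)x\rangle\Big]\to-\frac{t(1+\xi)}{2m_1m_2}\langle p^2\psi_n,v\psi_n\rangle ,
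$$

by Eqs. (9), (10) and (12). The same equations show that $c\,\hat p\,l_\pm x$ and $c\,\hat p\,l_\pm x'$ converge in the Sobolev space $H^1$. The $l_\pm$ part therefore tends to $\langle\nabla\psi_n,z\nabla\psi_n\rangle/2m_1m_2$.

The second term tends to $-t^2\|v\psi_n\|^2/2M_*$, by Eq. (13). The last two terms tend to zero, because $t=0$ for T and so $c^2y'\to0$. We have proved that

$$
M_n-M_n^{\rm T}=\epsilon\,(1+o(1))-\frac{\Gamma_n+o(1)}{c^2}, \tag{15}
$$

$$
\Gamma_n=\frac{t(1+\xi)\langle p^2\psi_n,v\psi_n\rangle-\langle\nabla\psi_n,z\nabla\psi_n\rangle}{2m_1m_2}+\frac{t^2\|v\psi_n\|^2}{2M_*}. \tag{16}
$$

Reference [11] adjusts $V_0$ so that all kernels have the same ground-state mass. The simple eigenvalue $M_1$ is continuous in $\epsilon$. By Eq. (15) and the intermediate value theorem, such a fit exists, with $c^2\epsilon\to\Gamma_1$. With or without this fit,

$$
\boxed{\ \Delta_n(a,b)-\Delta_n^{\rm T}=\frac{\Gamma_1-\Gamma_n+o(1)}{c^2}\ } \tag{17}
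$$

Every strict inequality between these coefficients is therefore an inequality between the exact Salpeter splittings for all sufficiently large $c$.

## V. RESULTS AND DISCUSSION

In both families of Sec. III the limiting vector potential is $v=\kappa/r$, so that $z=bv$. We assume this from now on, and define

$$
X_n=\langle p^2\psi_n,v\psi_n\rangle=2\mu_*\langle v(E_n-U)\rangle_n,\qquad
D_n=2\pi\kappa\,\psi_n(0)^2,\qquad R_n=\langle v^2\rangle_n .
$$

An integration by parts gives $X_n=\langle\nabla\psi_n,v\nabla\psi_n\rangle+D_n$. The standard formula for the wave function at the origin [16] gives $D_n=\kappa\mu_*\langle U'\rangle_n$. Equation (16) becomes

$$
\Gamma_n=\frac{(2a+t\xi)X_n+bD_n}{2m_1m_2}+\frac{t^2R_n}{2M_*}. \tag{18}
$$

Since $X_n,D_n,R_n>0$, the masses at a common $V_0$ satisfy $M_n^{\rm F}<M_n^{\rm L}<M_n^{\rm T}$ for large $c$, whatever the potential. The splittings depend instead on the differences

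$$
\mathcal X=\frac{X_1-X_n}{m_1m_2},\qquad \mathcal D=\frac{D_1-D_n}{m_1m_2},\qquad \mathcal R=\frac{R_1-R_n}{M_*}.
$$

The coefficients are listed in the middle column of Table II.

**Table II.** The limit of $c^2(\Delta_n-\Delta_n^{\rm T})$. The last column is in units of $\mu^2\kappa^4/(m_1+m_2)$.

| Kernel | General | Heavy-quark limit |
|---|---|---|
| L | $(1+\xi)\mathcal X+2\mathcal R$ | $7-8n^{-3}+n^{-4}$ |
| F | $(1+\frac32\xi)\mathcal X+\frac12\mathcal D+\frac92\mathcal R$ | $13-14n^{-3}+n^{-4}$ |
| C | $-(1+2\xi)\mathcal X-\mathcal D+8\mathcal R$ | $11-10n^{-3}-n^{-4}$ |

### A. Heavy-quark limit

In Family II the $\psi_n$ are hydrogenic, and

$$
X_n=\mu^3\kappa^4\Big(\frac4{n^3}-\frac1{n^4}\Big),\qquad D_n=\frac{2\mu^3\kappa^4}{n^3},\qquad R_n=\frac{2\mu^2\kappa^4}{n^3}.
$$

These give the last column of Table II. As a check, for equal masses the $X_n$ term shifts the Landau level by $m\kappa^4(1/8n^4-1/2n^3)$. This is the known Breit contribution to parapositronium [17].

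For every $n\ge2$, every mass ratio and all fixed $\lambda,\alpha,\Lambda,V_0$, sufficiently heavy quarks therefore have

$$
\Delta_n^{\rm T}<\Delta_n^{\rm L}<\Delta_n^{\rm C}<\Delta_n^{\rm F}. \tag{19}
$$

This proves Eq. (1) in that limit. For $n=2$ the excesses of L, C and F over T tend to the ratio $97:155:181$.

### B. Concave confinement

Let $S\in C^1[0,\infty)$ be nondecreasing and concave. Then $U'$ is positive and strictly decreasing. We show that $\mathcal D>0$ and $\mathcal R>0$ for all $n\ge2$.

The inequality $\mathcal D>0$ for $n=2$ is Martin's theorem [18]. Reference [19] argued for it at all $n$ by assuming an ordering of the radial probabilities. Below we prove the case of that ordering which we need.

Take $2\mu_*=1$. Let $u_n=\sqrt{4\pi}\,r\psi_n$ with $u_n'(0)>0$, and put $q=u_n/u_1$ and $e_n=E_n-E_1$. The function $u_1$ is first concave, and then convex and decaying. So it has a single maximum $r_m$, and $u_1'>0$ exactly for $r<r_m$.

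The ratio obeys $(u_1^2q')'=-e_nu_1^2q$ with $q'(0)=0$. As in the Sonin–Pólya argument [20],

$$
(q'^2+e_nq^2)'=-4\,\frac{u_1'}{u_1}\,q'^2 .
$$

Since $q'\ne0$ for small $r>0$, we obtain

$$
|q(r)|<q(0)\qquad(0<r\le r_m). \tag{20}
$$

For $\gamma>0$ define $h_\gamma=u_n^2-\gamma^2u_1^2$ and

$$
Y_\gamma(r)=\int_r^\infty U'h_\gamma\,ds=u_n'^2+(E_n-U)u_n^2-\gamma^2\big[u_1'^2+(E_1-U)u_1^2\big].
$$

We claim that, if $\gamma\ge q(0)$, there is no $r>0$ at which

$$
h_\gamma=0,\qquad h_\gamma'\le0,\qquad Y_\gamma\le0 . \tag{21}
$$

Indeed, these conditions give $u_n'/u_n\le u_1'/u_1$ and $(u_n'/u_n)^2+e_n\le(u_1'/u_1)^2$. Together they force $u_1'>0$, so $r<r_m$. But then $|q(r)|=\gamma\geq q(0)$ contradicts Eq. (20).

First take $\gamma=q(0)$, so that $Y_\gamma(0)=Y_\gamma(\infty)=0$. A negative minimum of $Y_\gamma$ would satisfy Eq. (21). Hence $Y_\gamma\ge0$, and Eq. (20) makes it positive near the origin. Therefore

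$$
1-q(0)^2=\int_0^\infty h_\gamma\,dr=-\int_0^\infty\frac{Y_\gamma'}{U'}\,dr=\int_0^\infty Y_\gamma\,d\Big(\frac1{U'}\Big)>0 .
$$

The boundary term at infinity vanishes because $0\le Y_\gamma/U'\le\int_r^\infty u_n^2$. Thus $q(0)<1$, which means $\mathcal D>0$.

Next take $\gamma=1$, and let $I(r)=\int_0^rh_1$, so that $I(0)=I(\infty)=0$. Suppose that $I$ has a positive maximum $I_*$ at $r_*$. At that point $h_1=0$, $h_1'\le0$, and

$$
Y_1(r_*)=-U'(\infty)I_*+\int_{r_*}^\infty(I_*-I)\,dU'\le0 .
$$

This is again Eq. (21), which is impossible. So $I\le0$ everywhere, and $I<0$ near the origin. It follows that $R_n-R_1=2\kappa^2\int_0^\infty I\,r^{-3}dr<0$, that is, $\mathcal R>0$.

For $\nu=0$, Eqs. (17) and (18) give in the covariant gauges

$$
c^2\big[\Delta_n(1,\eta)-\Delta_n^{\rm L}\big]\to\frac\eta2\,\mathcal D+\frac{\eta(\eta+4)}2\,\mathcal R . \tag{22}
$$

The right side increases strictly with $\eta$ for $\eta\ge-2$. In particular, **for $\nu=0$, every $n\ge2$, every mass ratio and every concave confining potential, $\Delta_n^{\rm F}>\Delta_n^{\rm L}$ for large $c$.**

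### C. Dominant linear potential

We now use Family I, in units $2\mu_*=\lambda=1$, and let first $\kappa\to0$ and then $\alpha\to0$.

In the first limit the eigenfunctions converge in $H^2$, by regular perturbation theory. In the second, $S$ increases to $r$. The eigenvalues then converge, and the eigenfunctions converge in $L^2$ while remaining bounded in $H^1$. The functions $S'$ and $S/r$ are bounded by 1 and tend to 1. Hence

$$
\frac{X_n}\kappa\to E_n\Big\langle\frac1r\Big\rangle_n-1,\qquad \frac{D_n}\kappa\to\frac12,\qquad \frac{R_n}\kappa\to0, \tag{23}
$$

where the right sides refer to $H=p^2+r$. Its levels are minus the Airy zeros, so $E_1<2.34$ and $E_n>4$ for $n\ge2$.

For $H=p^2+r-\kappa/r$ the hypervirial relations [16] are, for $k\ge1$,

$$
(2k+1)\langle r^k\rangle=2kE\langle r^{k-1}\rangle+(2k-1)\kappa\langle r^{k-2}\rangle+\tfrac12k(k-1)(k-2)\langle r^{k-3}\rangle . \tag{24}
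$$

At $\kappa=0$ they give $\langle p^2\rangle=E/3$. The first five moments of $s=r/E$ are

$$
\frac23,\qquad\frac8{15},\qquad\frac{16}{35}+\frac3{7E^3},\qquad\frac{128}{315}+\frac{80}{63E^3},\qquad\frac{256}{693}+\frac{1808}{693E^3}.
$$

For the ground state, the uncertainty inequality $\langle1/r\rangle^2\le\langle p^2\rangle$ gives

$$
E_1\langle1/r\rangle_1\le\sqrt{E_1^3/3}<2.07 .
$$

For the excited states we use $1/s\ge2B-sB^2$ with $B=7-12s+6s^2$. The moments give

$$
E_n\langle1/r\rangle_n\ge\frac{22}5-\frac{2402}{1155}-\frac{676}{77E_n^3}>2.18\qquad(n\ge2).
$$

Thus $\mathcal X/\kappa$ tends to a negative number, while $\mathcal D/\kappa$ and $\mathcal R/\kappa$ tend to zero. Choose $\alpha$ small, then $\kappa$ small, and then $c$ large. Table II gives, for any given $n\ge2$,

$$
\Delta_n^{\rm F}<\Delta_n^{\rm L}<\Delta_n^{\rm T}<\Delta_n^{\rm C}\qquad(-1<\nu<0). \tag{25}
$$

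The order of T, L and F in Eq. (1) is completely reversed. For $\nu=0$, Table II and Eq. (22) give

$$
\Delta_n^{\rm L}<\Delta_n^{\rm F}<\Delta_n^{\rm T}<\Delta_n^{\rm C}. \tag{26}
$$

For high levels the same reversal occurs at every $\kappa>0$. To see this, keep $\kappa$ fixed and let $\alpha\to0$. The inequality $\langle1/r\rangle^2\le\langle p^2\rangle\le E+\kappa\langle1/r\rangle$ shows that $\langle1/r\rangle_n/E_n\to0$ as $n\to\infty$.

By Eq. (24), all moments of $s$ then tend to those of the measure $ds/(2\sqrt{1-s})$ on $[0,1]$. This measure is determined by its moments, so the distributions converge weakly. The integral of $1/s$ against it diverges, and hence $X_n\ge\kappa(\langle1/s\rangle_n-1)\to\infty$.

Meanwhile $\mathcal D$ and $\mathcal R$ stay bounded, by Sec. V B. So Eqs. (25) and (26) hold for every sufficiently high level, once $\alpha$ is small enough and $c$ is large enough.

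### D. A level near the screening threshold

We again use Family I and let $\kappa\to0$, now in units $2\mu_*=\alpha=1$. The limiting potential is $\lambda(1-e^{-r})$. Its levels are $E_n=\lambda-k_n^2$, with

$$
u_n\propto J_{2k_n}\big(2\sqrt\lambda\,e^{-r/2}\big),\qquad J_{2k_n}(2\sqrt\lambda)=0 .
$$

Let $2\sqrt\lambda$ decrease to the $n$th zero of $J_0$, so that $k_n\to0$. The Bessel function is bounded by 1. It converges pointwise to a function that tends to 1 as $r\to\infty$. Its norm therefore diverges, and $\langle e^{-r}\rangle_n\to0$.

Hardy's inequality gives $\langle r^{-2}\rangle\le4\langle p^2\rangle\le4\lambda$. Thus

$$
0\le\frac{D_n}\kappa\le\frac{X_n}\kappa\le\lambda\langle e^{-2r}\rangle_n^{1/2}\langle r^{-2}\rangle_n^{1/2}\to0 .
$$

For $n\ge2$ the ground state stays bound, so $X_1/\kappa$ and $D_1/\kappa$ have positive limits. Near this threshold, $\mathcal X$ and $\mathcal D$ are positive and of order $\kappa$, while $\mathcal R=O(\kappa^2)$. For small $\kappa$ and large $c$, Table II gives

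$$
\Delta_n^{\rm C}<\Delta_n^{\rm T}<\Delta_n^{\rm L}<\Delta_n^{\rm F}\qquad(-1<\nu\le0). \tag{27}
$$

Table III collects the orderings. Equations (25) and (27) are exact opposites. Therefore **no ordering between any two of the four splittings is independent of the parameters**. For $\nu=0$, Eqs. (19), (26) and (27) reverse five of the six pairs. The remaining pair is ${\rm L}<{\rm F}$, which was proved in Sec. V B.

**Table III.** Orderings of $\Delta_n$ in the model of Ref. [11]. Each occurs for every $n\ge2$ and every quark mass ratio.

| Regime | Order of the splittings |
|---|---|
| Heavy-quark limit | T < L < C < F |
| Linear potential dominant, $\nu=0$ | L < F < T < C |
| Linear potential dominant, $\nu<0$ | F < L < T < C |
| $nS$ level near threshold | C < T < L < F |

### E. A sum rule

For $\nu=0$ we have $D_n=\kappa\mu\langle S'\rangle_n+\mu R_n$. Eliminating $\mathcal X$ and $\mathcal R$ from Table II gives

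$$
c^2\big(\Delta_n^{\rm C}-3\Delta_n^{\rm F}+4\Delta_n^{\rm L}-2\Delta_n^{\rm T}\big)\to-\frac{5\kappa}{2(m_1+m_2)}\big(\langle S'\rangle_1-\langle S'\rangle_n\big).
$$

The right side vanishes in the limit of unscreened linear confinement. Through order $1/c^2$, the four splittings then obey

$$
\Delta_n^{\rm C}=3\Delta_n^{\rm F}-4\Delta_n^{\rm L}+2\Delta_n^{\rm T}. \tag{28}
$$

Table IV compares this relation with the masses published in Ref. [11]. No equation was solved numerically for the comparison.

**Table IV.** Splittings in MeV, taken from Tables V–VII of Ref. [11], and the right side of Eq. (28).

| State | T | L | F | C | Eq. (28) |
|---|---|---|---|---|---|
| $\eta_b(2S)$ | 498.0 | 605.0 | 753.2 | 815.3 | 835.6 |
| $\eta_b(3S)$ | 789.4 | 933.7 | 1116.6 | 1190.3 | 1193.8 |
| $\eta_b(4S)$ | 1016.8 | 1169.7 | 1369.2 | 1442.8 | 1462.4 |
| $B_c(2S)$ | 472.1 | 559.2 | 697.6 | 709.7 | 800.2 |
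| $\eta_c(2S)$ | 488.0 | 645.0 | 890.9 | 859.6 | 1068.7 |

For bottomonium the sum rule reproduces $\Delta_n^{\rm C}-\Delta_n^{\rm T}$ to within 7%, which supports our reading of the kernel C. It works much less well for $B_c$ and $\eta_c$, where higher orders should be larger.

The term $\mathcal R$ comes from the negative-energy component. It is the analogue of the spurious $e^4$ term produced by iterating Breit's instantaneous interaction [7,17]. At the order of Eq. (28), its contribution to $\Delta_n^{\rm L}-\Delta_n^{\rm T}$ is $\frac23(\Delta_n^{\rm F}-\Delta_n^{\rm L})$. For $\eta_b(2S)$ this is 99 MeV out of 107 MeV. This leading-order estimate suggests that the agreement of the Landau result with experiment in Ref. [11] owes much to that term.

In summary, Eqs. (15)–(17) give the leading kernel dependence of the pseudoscalar Salpeter spectrum. The order found in Ref. [11] holds for all radial excitations in the heavy-quark limit, but it is not independent of the parameters. For a small constant $V_0$, only the inequality between the Feynman and Landau splittings holds for all concave confining potentials.

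The inequalities concern the exact eigenvalues for sufficiently large $c$, and the counterexamples lie in that range. We have not bounded the remainders at the physical quark masses, and the expansion does not cover the relativistic light quark in $D$ and $B$ mesons.
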